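\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\OT}{\mathcal O_T}
\newcommand{\Ih}{\mathcal I_h}
\newcommand{\Dp}{\partial_h^+}
\newcommand{\Dm}{\partial_h^-}
\newcommand{\Dh}{\Delta_h}
\newcommand{\hsum}{h\sum_i}
\newcommand{\tu}{\tilde u}
\newcommand{\tp}{\tilde p}

\begin{document}

\title[Positive solutions to stochastic thin-film equations]{Positive solutions to stochastic thin-film equations under weak slippage: a short proof based on the energy alone}
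\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For mobility exponents $n\in(2,3)$, Gr\"un and Klein showed that a finite-element scheme for the stochastic thin-film equation with singular interface potential converges to a strictly positive martingale solution. We give a short proof of their theorem. Its key is an elementary inequality at fixed time: up to a multiple of the energy, all It\^o correction terms are bounded by an arbitrarily small fraction of the energy dissipation. An exact summation identity carries this inequality over to the grid. No entropy estimate, no sign property of the discrete porous-medium term and no sharp constants are needed. As a by-product, the lower bound on the coefficient of the porous-medium term is removed, and the energy has an exponential moment.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with strictly positive solutions of the stochastic thin-film equation
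\begin{equation}\label{eq:stfe}
du=-\big(u^n(u_{xx}-F'(u))_x\big)_x\,dt+\mu\,(u^{n-2}u_x)_x\,dt+\sum_{\ell\in\Z}\lambda_\ell\,(u^{n/2}g_\ell)_x\,d\beta_\ell
\end{equation}
on $\cO=(0,L)$ with periodic boundary conditions. Here $n\in(2,3)$, and $F(u)=c_Fu^{-p}$ is a repulsive interface potential. The value $\mu=0$ corresponds to It\^o noise. If $\lambda_\ell=\lambda_{-\ell}$, a certain value $\mu=C_{Strat}$ corresponds to Stratonovich noise.

Gr\"un and Klein \cite[Theorem~3.2]{GK1} consider $\mu=C_{Strat}+S$ with $S$ above an explicit threshold. They prove that a finite-element scheme converges along a subsequence to a positive martingale solution, whose energy and dissipation integrals have moments of all orders. These solutions are the starting point for the construction of solutions with compactly supported initial data in \cite{GK2}. Our aim is a short and self-contained proof of this theorem, including the convergence of the same scheme.

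The weak theory of deterministic thin-film equations rests on energy and entropy estimates, see \cite{BF,BBD,BP}, and \cite{GR,ZB} for their discrete versions. The stochastic model goes back to \cite{DMS,GMR}. Fischer and Gr\"un \cite{FG} constructed positive martingale solutions for $n=2$ by means of a combined energy-entropy estimate for a finite-element scheme. For two space dimensions we refer to \cite{MG}, and for equations without interface potential to \cite{GG,DGGG,Sau}. Agresti and Sauerbrey \cite{AS} proved global well-posedness with interface potential for $n\in[0,6)$ and It\^o or Stratonovich noise. They combine a local theory based on stochastic maximal regularity with $\alpha$-entropy estimates and do not use a discretization.

The difficulty in \eqref{eq:stfe} is that It\^o's formula for the energy $\int_\cO\frac12u_x^2+F(u)\,dx$ produces the integrals of
\begin{equation}\label{eq:bad}
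u^{n-2}u_{xx}^2,\qquad u^{n-4}u_x^4,\qquad u^{n-p-4}u_x^2 .
\end{equation}
In \cite{GK1}, they are absorbed by the porous-medium term and by the dissipation of an entropy. This requires sign properties of the discrete operators and careful tracking of constants, and it causes the threshold on $S$. We absorb them by the energy dissipation instead. If $u$ is smooth and positive and $P=-u_{xx}+F'(u)$, then integration by parts and Young's inequality give
\begin{equation}\label{eq:idea}
\begin{split}
\int_\cO(1+u)\big(u_{xx}^2+F''(u)u_x^2\big)\,dx&=\int_\cO P_x\,(1+u)u_x\,dx\\
&\le\delta\int_\cO u^nP_x^2\,dx+\frac1{4\delta}\int_\cO\frac{(1+u)^2}{u^n}\,u_x^2\,dx .
\end{split}
\end{equation}
The last weight is at most a constant plus an arbitrarily small multiple of $F''(u)$. Hence the left-hand side is bounded by $2\delta\int_\cO u^nP_x^2\,dx+C_\delta\int_\cO u_x^2\,dx$, and so, up to constants, are the integrals of \eqref{eq:bad}. Since $\delta$ is arbitrary, no other constant matters, and the porous-medium term becomes a perturbation. We choose the weight $1+u$ because the integration by parts in \eqref{eq:idea} then has an exact discrete analogue, see Lemma~\ref{lem:simpson}.

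Let us indicate the origin of the ingredients. The scheme, its stopping times and Lemma~\ref{lem:osc} are due to \cite{FG,GK1}. The left-hand side of \eqref{eq:idea} is a sum of two $\alpha$-entropy dissipations in the sense of \cite{BBD,BP}. The idea that such dissipations control the energy production comes from \cite{FG,AS}, where they are estimated by applying It\^o's formula to the entropies. Our point is that they can be estimated at fixed time, in the spirit of Bernis' inequalities \cite{Ber}, so that no entropy has to be evolved. The probabilistic arguments are classical. In particular, we identify the stochastic integral through Riemann sums, as in \cite{Ben} and \cite[Lemma~2.1]{DGT}.

The paper is organized as follows. Section~\ref{sec:discr} contains the hypotheses and the scheme, and Section~\ref{sec:main} the solution concept and the theorem. In Section~\ref{sec:apriori}, we derive the energy estimate and a H\"older estimate, and we control the stopping times. The limit $h\to0$ is taken in Section~\ref{sec:conv}. The discrete form of \eqref{eq:idea} and the bounds on the porous-medium term are proved in Section~\ref{sec:calc}. The appendix estimates the noise coefficients and states three textbook results. The estimates in Section~\ref{sec:calc} and in the appendix are deterministic and rely only on Subsection~\ref{sub:osc}.

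\medskip\noindent
\textbf{Notation.} We fix $T>0$ and put $\OT=\bar\cO\times[0,T]$. All functions are $L$-periodic in $x$, and $\bar v$ is the mean of $v$ over $\cO$. The space $C^{\gamma,\gamma/4}(\OT)$ consists of the functions with H\"older exponent $\gamma$ in space and $\gamma/4$ in time. Positive constants $c,C$ may depend on $n,p,c_F,\mu,L,T,(\lambda_\ell)$ and on the bound in (H3) below. They never depend on the discretization or on $\omega$. Further dependences are shown by subscripts.

\section{The discretization and the hypotheses}\label{sec:discr}

We use the following notation on the grid.
\begin{itemize}
\item Let $h\le1$ with $L/h\in\N$. We write $x_i=ih$, $I_i=(x_i,x_{i+1})$ and $v_i=v(x_i)$. Sums over $i$ extend over one period.
\item $X_h$ is the space of continuous periodic functions that are affine on each $I_i$, and $\Ih$ is the nodal interpolation onto $X_h$.
\item We set $\partial_h^\pm f=\pm(f(\cdot\pm h)-f)/h$ and $\Dh=\Dp\Dm$.
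\item We set $(f,g)_h=\hsum f_ig_i$ and $\|f\|_h^2=(f,f)_h$. Summation by parts reads $(\Dp f,g)_h=-(f,\Dm g)_h$.
\item For $v\in X_h$, we have $\int_\cO v\,dx=(v,1)_h$, $\|v\|_{L^2}\le\|v\|_h$ and $\|v_x\|_{L^2}=\|\Dp v\|_h$. The slope of $v$ on $I_i$ is denoted by $s_i=(\Dp v)_i$.
\end{itemize}
The hypotheses are the first four of \cite{GK1}.
\begin{itemize}
\item[(H1)] $n\in(2,3)$.
\item[(H2)] $F(r)=c_Fr^{-p}$ for $r>0$, where $c_F>0$ and $p>n$, and $F(r)=+\infty$ for $r\le0$. The energy is $E[v]=\int_\cO\frac12v_x^2+F(v)\,dx$.
\item[(H3)] $\Lambda$ is a Borel probability measure on $H^1_{per}(\cO)$. For $\Lambda$-almost every $v$, we have $v>0$ and $E[\Ih v]+\int_\cO v\,dx+(\int_\cO v\,dx)^{-1}\le C$ for all $h$.
\item[(H4)] The stochastic basis $(\Omega,\mathcal F,(\mathcal F_t)_{t\ge0},\Prob)$ has a complete, right-continuous filtration. It carries an $\mathcal F_0$-measurable $u_0$ with law $\Lambda$ and a Wiener process $W=\sum_{\ell\in\Z}\lambda_\ell g_\ell\beta_\ell$, where $\beta=(\beta_\ell)_{\ell\in\Z}$ is a family of independent standard $(\mathcal F_t)$-Brownian motions. Here $\lambda_\ell\ge0$, $\sum_\ell\ell^4\lambda_\ell^2<\infty$ and $g_0=L^{-1/2}$, and $g_\ell$ equals $\sqrt{2/L}\sin(2\pi\ell x/L)$ for $\ell>0$ and $\sqrt{2/L}\cos(2\pi\ell x/L)$ for $\ell<0$.
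\end{itemize}

Let $\sigma=\frac12h^{2/(p+2)}$. For positive $v\in X_h$, the discrete energy, pressure, mobility and root of the mobility are
\begin{align*}
E_h[v]&=\tfrac12\|\Dp v\|_h^2+(F(v),1)_h, & P_h(v)&=-\Dh v+\Ih[F'(v)],\\
M_h(v)|_{I_i}&=\Big(\fint_{I_i}\max(\sigma,v)^{-n}\,dx\Big)^{-1}, & \rho_h(v)&=\Ih[v^{n/2}].
\end{align*}
The pressure $P_h$ is the gradient of $E_h$ with respect to $(\cdot,\cdot)_h$. The porous-medium term is replaced by the function $\Pi_h(v)\in X_h$ with nodal values
\begin{equation}\label{eq:Pi}
\begin{split}
\Pi_h(v)_i&=v_i^{n-2}(\Dh v)_i+a_i,\\
a_i&=\frac{n-2}6\,v_i^{n-3}(s_i^2+s_{i-1}^2)\\
&\quad+\frac{n-2}6\Big\{(v_i^{n-3}+v_{i+1}^{n-3})s_i+(v_{i-1}^{n-3}+v_i^{n-3})s_{i-1}\Big\}\frac{s_i+s_{i-1}}2 .
\end{split}
\end{equation}
The noise coefficients $Z_\ell(v)\in X_h$ are defined by
\begin{equation}\label{eq:Z}
(Z_\ell(v),\phi)_h=-\lambda_\ell\int_\cO\rho_h(v)\,g_\ell\,\phi_x\,dx\qquad\text{for all }\phi\in X_h .
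\end{equation}

Let $N_h\in\N$ satisfy $N_h\to\infty$ as $h\to0$. The scheme asks for a continuous adapted $X_h$-valued process $u^h$ such that, for all $\phi\in X_h$ and $t\le T$,
\begin{equation}\label{eq:scheme}
\begin{split}
(u^h(t),\phi)_h&=(u_0,\phi)_h+\int_0^{t\wedge T_h}\Big(-\int_\cO M_h(u^h)\,p^h_x\,\phi_x\,dx+\mu\,(\Pi_h(u^h),\phi)_h\Big)d\tau\\
&\quad+\sum_{|\ell|\le N_h}\int_0^{t\wedge T_h}(Z_\ell(u^h),\phi)_h\,d\beta_\ell,\qquad\qquad p^h=\chi_{T_h}P_h(u^h).
\end{split}
\end{equation}
Here $\chi_{T_h}$ is the indicator function of $[0,T_h]$, and with $E_{max,h}=\frac12c_Fh^{-(p-2)/(p+2)}$,
\[
T_h=T\wedge\inf\Big\{t:\ E_h[u^h(t)]\ge E_{max,h}\ \text{ or }\ \big|\overline{u^h}(t)-\overline{u^h}(0)\big|\ge\tfrac12\overline{u^h}(0)\Big\}.
\]
This is the scheme of \cite[Section~2]{GK1}. In the notation used there, $T=T_{max}$, $\mu=C_{Strat}+S$, $\rho_h=M_2^h$ and $(\Pi_h(v),\phi)_h=-A^h_\Delta(v,\phi)-B^h_\Delta(v,\phi)$.

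\section{Solution concept and main result}\label{sec:main}

\begin{definition}\label{def:sol}
A weak martingale solution of \eqref{eq:stfe} with initial law $\Lambda$ consists of a stochastic basis $(\tilde\Omega,\tilde{\mathcal F},(\tilde{\mathcal F}_t)_{t\ge0},\tilde\Prob)$ and a Wiener process $\tilde W=\sum_\ell\lambda_\ell g_\ell\tilde\beta_\ell$ as in (H4), together with a continuous adapted $L^2(\cO)$-valued process $\tu$, such that:
\begin{itemize}
\item[i)] $\tu\in L^2(\tilde\Omega;L^2(0,T;H^2_{per}(\cO)))\cap L^2(\tilde\Omega;C^{\gamma,\gamma/4}(\OT))$ for some $\gamma\in(0,1/2)$;
\item[ii)] almost surely, $\tu>0$ on $\OT$ and $\tu_{xxx}\in L^2(\OT)$;
\item[iii)] $\tu_0=\tu(0)$ is an $\tilde{\mathcal F}_0$-measurable $H^1_{per}(\cO)$-valued random variable with law $\Lambda$;
\item[iv)] almost surely, for all $t\in[0,T]$ and all $\phi\in H^1_{per}(\cO)$,
\begin{equation}\label{eq:weak}
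\begin{split}
\int_\cO(\tu(t)-\tu_0)\phi\,dx&+\int_0^t\!\int_\cO\big(\tu^n\tp_x+\mu\,\tu^{n-2}\tu_x\big)\phi_x\,dx\,d\tau\\
&=-\sum_{\ell\in\Z}\lambda_\ell\int_0^t\!\int_\cO\tu^{n/2}g_\ell\,\phi_x\,dx\,d\tilde\beta_\ell,
\end{split}
\end{equation}
where $\tp=-\tu_{xx}+F'(\tu)$.
\end{itemize}
\end{definition}

This is \cite[Definition~3.1]{GK1}. We have restored the factor $\mu$, which is missing from the weak formulation displayed there.

\begin{theorem}\label{thm:main}
Assume (H1)--(H4), and let $\mu\in\R$ and $\gamma\in(0,1/2)$. For small $h$, the scheme \eqref{eq:scheme} has a unique solution $(u^h,p^h)$. For every sequence $h\to0$, there are a weak martingale solution $\tu$ of \eqref{eq:stfe} and, on its probability space, processes $(\tu^h,\tp^h)$ with the same law as $(u^h,p^h)$, such that along a subsequence, almost surely,
\begin{equation}\label{eq:conv}
\begin{aligned}
\tu^h&\to\tu&&\text{strongly in }C^{\gamma,\gamma/4}(\OT),\\
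\sqrt{M_h(\tu^h)}\,\tp^h_x&\rightharpoonup-\tu^{n/2}(\tu_{xx}-F'(\tu))_x&&\text{weakly in }L^2(\OT).
\end{aligned}
\end{equation}
The solution is almost surely positive. For every $\bar p\ge1$, it satisfies
\begin{equation}\label{eq:bound}
\tilde\E\Big[\sup_{t\le T}E[\tu(t)]^{\bar p}+\sum_{\Psi}\Big(\iint_{\OT}\Psi\,dx\,dt\Big)^{\bar p}\Big]\le C_{\bar p},
\end{equation}
where $\Psi$ runs through the seven functions
\[
\tu^n\tp_x^2,\quad \tu_{xx}^2,\quad \tu^{-p-2}\tu_x^2,\quad \tu^{n-4}\tu_x^4,\quad \tu^{n-2}\tu_{xx}^2,\quad \tu^{n-p-4}\tu_x^2,\quad \tu^{-2}\tu_x^2 .
\]
Moreover,
\begin{equation}\label{eq:expo}
\tilde\E\exp\Big(c\sup_{t\le T}E[\tu(t)]+c\iint_{\OT}\tu^n\tp_x^2\,dx\,dt\Big)\le C .
\end{equation}
\end{theorem}

\begin{remark}
Theorem~3.2 of \cite{GK1} is the case $\mu=C_{Strat}+S$ with $S$ subject to their hypothesis (H5), without \eqref{eq:expo}. As in that theorem, the potential is fixed. We do not claim that the constants are uniform as $c_F\to0$. Uniform estimates are derived separately in \cite{GK2}, and they do use a lower bound on $S$.
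\end{remark}

\section{Analysis of the discrete scheme}\label{sec:apriori}

\subsection{Positivity, oscillation, and existence of discrete solutions}\label{sub:osc}

The following lemma is taken from \cite{FG,GK1}. We include its proof.

\begin{lemma}\label{lem:osc}
(a) Let $v\in H^1_{per}(\cO)$ be positive, with $\bar v$ in a fixed compact subset of $(0,\infty)$. Then
\begin{equation}\label{eq:minmax}
\max v\le C(1+E[v])^{1/2},\qquad \max v^{-1}\le C(1+E[v])^{2/(p-2)} .
\end{equation}
(b) For $v\in X_h$, we have $E[v]\le E_h[v]$. If $E_h[v]\le E_{max,h}$, then $v\ge2\sigma$ and $v_{i\pm1}\le(1+\sqrt{c_F})\,v_i$ for all $i$.
\end{lemma}

\begin{proof}
(a) Since $v$ attains its mean, $\max v\le\bar v+(2LE[v])^{1/2}$ and
\[
\max v^{1-p/2}\le\bar v^{\,1-p/2}+\big(\tfrac p2-1\big)\int_\cO v^{-p/2}|v_x|\,dx\le C(1+E[v]).
\]
(b) The first claim follows from the convexity of $F$. From $hc_Fv_i^{-p}\le E_{max,h}$ we get $v_i\ge h^{2/(p+2)}=2\sigma$. Hence $|v_{i\pm1}-v_i|^2\le2hE_{max,h}=c_Fh^{4/(p+2)}\le c_Fv_i^2$.
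\end{proof}

By (H3) and lower semicontinuity, $E[u_0]\le C$. Part (a) gives a constant $c_0>0$ with $c_0\le u_0\le1/c_0$ almost surely, and therefore $E_h[\Ih u_0]\le C$. From now on, $h$ is so small that $E_{max,h}$ exceeds this constant. We call $v\in X_h$ \emph{admissible} if
\[
E_h[v]\le E_{max,h}\qquad\text{and}\qquad c_0/2\le\bar v\le3/(2c_0).
\]
The admissible functions form a compact subset of $\{v\in X_h:v>\sigma\}$. On this open set, the coefficients of the finite-dimensional stochastic differential equation \eqref{eq:scheme} are smooth. Before time $T_h$, a solution cannot leave the admissible set. Thus \eqref{eq:scheme} has a unique solution, and $u^h(t)$ is admissible for all $t\le T$.

For admissible $v$, we will use part (b) without further mention in the following form. All values of $v$ on $[x_{i-1},x_{i+1}]$ are comparable to $v_i$, so a power of $v$ at any point of this interval may be replaced by the same power of $v_i$ at the cost of a constant. In particular, $M_h(v)$ and $\rho_h(v)^2$ lie between $v_i^n$ and $v_{i+1}^n$ on $I_i$ and are comparable to $v_i^n$ there.

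\subsection{The energy estimate}

For admissible $v$, we introduce the dissipation and the discrete version of the integrals of \eqref{eq:bad},
\begin{align*}
D_h[v]&=\int_\cO M_h(v)\,|P_h(v)_x|^2\,dx,\\
Q_h[v]&=\hsum\Big(v_i^{n-2}(\Dh v)_i^2+v_i^{n-4}s_i^4+v_i^{n-p-4}s_i^2\Big).
\end{align*}
The central fact is Lemma~\ref{lem:key} below, which states that for every $\delta>0$
\begin{equation}\label{eq:key}
Q_h[v]\le\delta D_h[v]+C_\delta E_h[v].
\end{equation}

\begin{proposition}\label{prop:energy}
The random variable
\[
Y_h=1+\sup_{t\le T}E_h[u^h(t)]+\int_0^{T_h}D_h[u^h]\,dt
\]
satisfies $\E\exp(cY_h)\le C$. Moreover, $\int_0^{T_h}Q_h[u^h]\,dt\le CY_h$.
\end{proposition}

\begin{proof}
We omit the argument $u^h$. It\^o's formula gives, for $t\le T_h$,
\[
dE_h=\Big(-D_h+\mu(\Pi_h,P_h)_h+\frac12\sum_{|\ell|\le N_h}\big(\|\Dp Z_\ell\|_h^2+(F'',Z_\ell^2)_h\big)\Big)dt+d\mathcal N,
\]
where $\mathcal N(t)=\sum_{|\ell|\le N_h}\int_0^{t\wedge T_h}(P_h,Z_\ell)_h\,d\beta_\ell$. By Lemma~\ref{lem:Pi} and \eqref{eq:Z1}, the drift is at most $-D_h+C(1+E_h+Q_h)$. By \eqref{eq:key}, this is at most $-\frac12D_h+C(1+E_h)$.

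By \eqref{eq:Z3}, we have $\langle\mathcal N\rangle_t\le C_1\int_0^{t\wedge T_h}D_h\,d\tau$. Put
\[
\xi=\sup_{t\le T}\Big(\mathcal N(t)-\frac{\langle\mathcal N\rangle_t}{4C_1}\Big),\qquad
y(t)=1+E_h[u^h(t)]+\frac14\int_0^{t\wedge T_h}D_h\,d\tau .
\]
Then $y(t)\le y(0)+\xi+C\int_0^ty\,d\tau$. Since $y(0)\le C$, Gronwall's lemma, applied path by path, yields $Y_h\le C(1+\xi)$. The exponential martingale inequality (T1) gives $\Prob(\xi\ge r)\le e^{-r/(2C_1)}$ for $r>0$, and the first claim follows. The second is \eqref{eq:key} with $\delta=1$.
\end{proof}

\subsection{H\"older estimates}

Fix $\theta\in(\gamma,1/2)$.

\begin{lemma}\label{lem:hoelder}
Every moment of $K_h=Y_h+\|u^h\|_{C^{\theta,\theta/4}(\OT)}$ is bounded uniformly in $h$.
\end{lemma}

\begin{proof}
By \eqref{eq:minmax}, $\|u^h(t)\|_{L^\infty}+\|u^h_x(t)\|_{L^2}\le CY_h^{1/2}$. This controls the H\"older norm in space.

Let $\Theta_h$ be the $C^\theta([0,T])$-seminorm of the process $\sum_{|\ell|\le N_h}\int_0^{t\wedge T_h}Z_\ell(u^h)\,d\beta_\ell$ with values in $(X_h,\|\cdot\|_h)$. By \eqref{eq:Z2}, (T2) and Proposition~\ref{prop:energy}, every moment of $\Theta_h$ is bounded uniformly in $h$.

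For $t'<t$, we read \eqref{eq:scheme} as a pathwise identity in $X_h$ and test its increment with $w=u^h(t)-u^h(t')$. We have $\|w\|_h+\|w_x\|_{L^2}\le CY_h^{1/2}$ and $M_h(u^h)\le CY_h^{3/2}$, and Lemma~\ref{lem:Pi} gives $\|\Pi_h\|_h^2\le CY_h^{1/2}Q_h$. Therefore
\begin{align*}
\|w\|_h^2&\le CY_h^{1/2}\Big(\int_{t'\wedge T_h}^{t\wedge T_h}\big(Y_h^{3/4}D_h^{1/2}+Y_h^{1/4}Q_h^{1/2}\big)\,d\tau+\Theta_h|t-t'|^\theta\Big)\\
&\le CY_h^2(1+\Theta_h)\,|t-t'|^\theta ,
\end{align*}
by the Cauchy--Schwarz inequality in time. Finally, $\|w\|_{L^\infty}^2\le C\|w\|_{L^2}\|w\|_{H^1}$ yields $\|w\|_{L^\infty}\le CY_h(1+\Theta_h)|t-t'|^{\theta/4}$.
\end{proof}

\subsection{Discrete masses and stopping times}

The scheme does not conserve mass, because $\Pi_h$ is not in divergence form. We write
\begin{equation}\label{eq:split}
\Pi_h(v)=\tfrac1{n-1}\Dh(v^{n-1})+\mathcal R_h(v)\qquad\text{at the nodes}.
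\end{equation}

\begin{lemma}\label{lem:stop}
For every $R\in\N$ there is $h_R>0$ such that, for $h<h_R$ and almost surely on $\{Y_h\le R\}$,
\[
\int_0^{T_h}\hsum|\mathcal R_h(u^h)_i|\,dt\le C_Rh^{1/2}\qquad\text{and}\qquad T_h=T .
\]
\end{lemma}

\begin{proof}
The estimate follows from Lemma~\ref{lem:consist} and $\int_0^{T_h}Q_h\,dt\le CR$. The choice $\phi=1$ in \eqref{eq:scheme} then gives
\[
L\,\big|\overline{u^h}(t)-\overline{u^h}(0)\big|=\Big|\mu\int_0^{t\wedge T_h}(\mathcal R_h(u^h),1)_h\,d\tau\Big|\le C_Rh^{1/2}.
\]
Recall that $\overline{u^h}(0)\ge c_0$ and $E_h[u^h(t)]\le R$. For small $h$, neither of the two thresholds in the definition of $T_h$ is reached.
\end{proof}

\section{Convergence of the scheme}\label{sec:conv}

\subsection{Compactness}

By Lemma~\ref{lem:hoelder} and the Arzel\`a--Ascoli theorem, the laws of $(u^h,K_h,\beta)$ are tight on the Polish space $C_{per}(\OT)\times\R\times C([0,\infty))^{\Z}$. By (T3), there are a subsequence and, on a complete probability space $(\tilde\Omega,\tilde{\mathcal F},\tilde\Prob)$, copies of these triples such that
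\begin{equation}\label{eq:skor}
(\tu^h,\tilde K_h,\tilde\beta^h)\to(\tu,\tilde K,\tilde\beta)\qquad\text{almost surely}.
\end{equation}
Copies for the indices outside the subsequence are obtained by taking the product with $(\Omega,\mathcal F,\Prob)$. They play no further role.

The quantities $T_h$, $p^h$, $Y_h$ and $K_h$ are Borel functions of the path $u^h$. We define $\tilde T_h$, $\tp^h$ and $\tilde Y_h$ as the same functions of $\tu^h$. By equality of laws, $\tilde K_h$ is almost surely the corresponding function of $\tu^h$, the pair $(\tu^h,\tp^h)$ has the law of $(u^h,p^h)$, and Lemma~\ref{lem:stop} holds for the copies. With $\tilde Y=\liminf_h\tilde Y_h$, Fatou's lemma gives
\begin{equation}\label{eq:fatou}
\tilde\E\exp(c\tilde Y)\le C,\qquad\tilde\E\tilde K^m\le C_m\quad\text{for all }m\ge1 .
\end{equation}
Let $(\tilde{\mathcal F}_t)$ be the usual augmentation of the filtration generated by $(\tu(\cdot\wedge T),\tilde\beta)$.

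\begin{lemma}\label{lem:noise}
The $\tilde\beta_\ell$ are independent standard $(\tilde{\mathcal F}_t)$-Brownian motions, and $\tu(0)$ has law $\Lambda$.
\end{lemma}

\begin{proof}
The process $\tilde\beta$ has the law of $\beta$. For each $t$, the process $\beta(t+\cdot)-\beta(t)$ is independent of the restriction of $(u^h,\beta)$ to times up to $t$. Independence is preserved under convergence in law, and the Brownian property is preserved under the usual augmentation.

Since $u^h(0)=\Ih u_0\to u_0$ uniformly, $\tu(0)$ and $u_0$ have the same law on $C_{per}(\bar\cO)$. Closed balls of $H^1_{per}(\cO)$ are closed under uniform convergence. Hence the Borel sets of $H^1_{per}(\cO)$ are Borel sets of $C_{per}(\bar\cO)$, and the claim follows.
\end{proof}

\subsection{The deterministic terms}

\begin{lemma}\label{lem:det}
Almost surely, $\tilde T_h=T$ for small $h$, $\tu>0$, $\tu_{xxx}\in L^2(\OT)$, $\|\tu\|_{C^{\theta,\theta/4}}\le\tilde K$, and \eqref{eq:conv} holds. Furthermore,
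\begin{equation}\label{eq:lsc}
\sup_{t\le T}E[\tu(t)]+\iint_{\OT}\tu^n\tp_x^2\,dx\,dt\le\tilde Y ,
\end{equation}
and for all $t\le T$ and all smooth periodic $\phi$,
\begin{equation}\label{eq:pme}
\int_0^t(\Pi_h(\tu^h),\phi)_h\,d\tau\to-\int_0^t\!\int_\cO\tu^{n-2}\tu_x\phi_x\,dx\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
We fix $\tilde\omega$ outside a null set. By \eqref{eq:skor}, there is $R\in\N$ with $\tilde K_h\le R$ for all $h$. Lemma~\ref{lem:stop} gives $\tilde T_h=T$ for small $h$, and \eqref{eq:minmax} gives $C_R^{-1}\le\tu^h\le C_R$. The sequence $\tu^h$ converges uniformly, and its norms in $C^{\theta,\theta/4}$ are bounded by $\tilde K_h$. So $\|\tu\|_{C^{\theta,\theta/4}}\le\tilde K$, and $\tu^h\to\tu$ in $C^{\gamma,\gamma/4}$ by interpolation. Also $\tu>0$ and $\tu\in L^\infty(0,T;H^1_{per})$. Uniformly on $\OT$, we have
\begin{equation}\label{eq:unif}
M_h(\tu^h)\to\tu^n,\qquad\rho_h(\tu^h)\to\tu^{n/2},\qquad\Ih[F(\tu^h)]\to F(\tu).
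\end{equation}

Since $M_h(\tu^h)\ge C_R^{-n}$, the bound on the dissipation shows that $\tp^h_x$ is bounded in $L^2(\OT)$. To identify its limit, let $\psi$ be smooth on $\OT$ and put $\psi^h(x,t)=\fint_x^{x+h}\psi(y,t)\,dy$. Summation by parts and uniform convergence give
\begin{align*}
\iint_{\OT}\tp^h_x\psi\,dx\,dt&=\int_0^T(\Dp\tp^h,\psi^h)_h\,dt
=\int_0^T\Big((\tu^h,\Dh\Dm\psi^h)_h-(F'(\tu^h),\Dm\psi^h)_h\Big)dt\\
&\to\iint_{\OT}\big(\tu\,\psi_{xxx}-F'(\tu)\psi_x\big)\,dx\,dt .
\end{align*}
Thus $\tp^h_x\rightharpoonup(-\tu_{xx}+F'(\tu))_x=\tp_x$ in $L^2(\OT)$. As $F'(\tu)_x\in L^2(\OT)$, we obtain $\tu_{xxx}\in L^2(\OT)$. The second line of \eqref{eq:conv} follows from \eqref{eq:unif}, and \eqref{eq:lsc} follows from \eqref{eq:unif} and weak lower semicontinuity.

Finally, by \eqref{eq:split} and Lemma~\ref{lem:stop}, the left-hand side of \eqref{eq:pme} equals
\[
\frac1{n-1}\int_0^t\big((\tu^h)^{n-1},\Dh\phi\big)_h\,d\tau+O(h^{1/2}).
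\]
This converges to $\frac1{n-1}\int_0^t\int_\cO\tu^{n-1}\phi_{xx}\,dx\,d\tau$, and an integration by parts gives \eqref{eq:pme}.
\end{proof}

\subsection{The stochastic integral and proof of the main result}

\begin{lemma}\label{lem:stoch}
For each $t\in(0,T]$ and each smooth periodic $\phi$, equation \eqref{eq:weak} holds almost surely.
\end{lemma}

\begin{proof}
Define
\begin{align*}
\mathcal M^h&=(u^h(t)-u^h(0),\phi)_h+\int_0^{t\wedge T_h}\Big(\int_\cO M_h(u^h)p^h_x(\Ih\phi)_x\,dx-\mu(\Pi_h(u^h),\phi)_h\Big)d\tau,\\
f^h_\ell(\tau)&=-\mathbf 1_{\{|\ell|\le N_h\}}\,\chi_{T_h}(\tau)\,\lambda_\ell\int_\cO\rho_h(u^h(\tau))\,g_\ell\,(\Ih\phi)_x\,dx .
\end{align*}
By \eqref{eq:scheme}, $\mathcal M^h=\sum_\ell\int_0^tf^h_\ell\,d\beta_\ell$. Both $\mathcal M^h$ and $f^h=(f^h_\ell)_\ell$ are Borel functions of $u^h$. Let $\tilde{\mathcal M}^h$ and $\tilde f^h$ be the same functions of $\tu^h$.

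By Lemma~\ref{lem:det} and its proof, $\tilde{\mathcal M}^h$ converges almost surely to the left-hand side $\tilde{\mathcal M}$ of \eqref{eq:weak}. Moreover, $\tilde f^h$ converges almost surely in $\ell^2(\Z)$, uniformly in time, to the continuous adapted process
\[
\tilde f_\ell=-\lambda_\ell\int_\cO\tu^{n/2}g_\ell\,\phi_x\,dx .
\]
By \eqref{eq:minmax}, we have $|\tilde f^h|_{\ell^2}\le C_\phi\tilde Y_h$, and hence $|\tilde f|_{\ell^2}\le C_\phi\tilde Y$.

For $m\in\N$, let $t_j=jt/m$. Given $f\colon[0,t]\to\ell^2(\Z)$, let $\mathcal S_mf$ be the step function with components $\mathbf 1_{\{|\ell|\le m\}}f_\ell(t_j)$ on $(t_j,t_{j+1}]$, and let
\[
\Sigma_m(f,\beta)=\sum_{|\ell|\le m}\sum_{j=0}^{m-1}f_\ell(t_j)\big(\beta_\ell(t_{j+1})-\beta_\ell(t_j)\big).
\]
It\^o's isometry on the original probability space gives
\[
\E\big|\mathcal M^h-\Sigma_m(f^h,\beta)\big|^2=\E\int_0^t|f^h-\mathcal S_mf^h|_{\ell^2}^2\,d\tau .
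\]
Both sides depend only on the law of $(u^h,\beta)$, so the identity holds for the copies as well. We let $h\to0$, using Fatou's lemma on the left. On the right, we use the uniform integrability provided by Proposition~\ref{prop:energy}. This yields
\[
\tilde\E\big|\tilde{\mathcal M}-\Sigma_m(\tilde f,\tilde\beta)\big|^2\le\tilde\E\int_0^t|\tilde f-\mathcal S_m\tilde f|_{\ell^2}^2\,d\tau .
\]
As $m\to\infty$, the right-hand side tends to zero by dominated convergence. By Lemma~\ref{lem:noise} and It\^o's isometry, it follows that $\Sigma_m(\tilde f,\tilde\beta)\to\sum_\ell\int_0^t\tilde f_\ell\,d\tilde\beta_\ell$ in $L^2(\tilde\Omega)$. Hence $\tilde{\mathcal M}$ equals this stochastic integral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The discrete solutions were obtained in Subsection~\ref{sub:osc}. Lemma~\ref{lem:det} gives \eqref{eq:conv} and item ii) of Definition~\ref{def:sol}. Lemma~\ref{lem:noise} gives the Wiener process and item iii). Estimate \eqref{eq:expo} follows from \eqref{eq:fatou} and \eqref{eq:lsc}.

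For \eqref{eq:bound}, it suffices to bound each $\iint_{\OT}\Psi$ by a constant times a power of $\tilde Y\ge1$. By \eqref{eq:minmax} and \eqref{eq:lsc}, such a bound holds for $\max\tu$ and $\max\tu^{-1}$, so all weights may be ignored. By \eqref{eq:lsc}, it then holds for $\sup_t\int_\cO\tu_x^2\,dx$ and $\iint_{\OT}\tp_x^2$. The two remaining integrals are covered by the inequalities
\[
\int_\cO\tu_{xx}^2\,dx\le\int_\cO\big(\tu_{xx}^2+F''(\tu)\tu_x^2\big)\,dx=\int_\cO\tp_x\tu_x\,dx,\qquad
\int_\cO\tu_x^4\,dx\le L\,\|\tu_x\|_{L^2}^2\|\tu_{xx}\|_{L^2}^2 ,
\]
which hold for almost every $t$. This proves \eqref{eq:bound}. Together with $\|\tu\|_{C^{\theta,\theta/4}}\le\tilde K$ and \eqref{eq:fatou}, it also proves item i).

The right-hand side of \eqref{eq:weak} is the $L^2$-product of $\phi$ with the continuous $L^2(\cO)$-valued martingale $\sum_\ell\lambda_\ell\int_0^t(\tu^{n/2}g_\ell)_x\,d\tilde\beta_\ell$, which is well defined by \eqref{eq:bound}. So both sides of \eqref{eq:weak} are almost surely continuous in $(t,\phi)\in[0,T]\times H^1_{per}(\cO)$. Lemma~\ref{lem:stoch}, applied to a countable dense set of pairs, gives item iv).
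\end{proof}

\section{Discrete calculus for the dissipation and the porous-medium term}\label{sec:calc}

Throughout this section, $v\in X_h$ is admissible, and we omit the argument $v$ in $P_h$, $E_h$, $D_h$, $Q_h$ and $\Pi_h$. For $\alpha\in\R$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\Dh(v^\alpha)_i=\alpha v_i^{\alpha-1}(\Dh v)_i+\frac{\alpha(\alpha-1)}2\big(\zeta_+^{\alpha-2}s_i^2+\zeta_-^{\alpha-2}s_{i-1}^2\big)
\end{equation}
with $\zeta_\pm$ between $v_i$ and $v_{i\pm1}$. We begin with the discrete counterpart of the identity $\int_\cO u_{xx}(u^2/2)_{xx}\,dx=\int_\cO u\,u_{xx}^2\,dx$.

\begin{lemma}\label{lem:simpson}
We have
\[
\big(\Dh v,\Dh(\tfrac12v^2)\big)_h=\hsum\frac{v_{i-1}+4v_i+v_{i+1}}6\,(\Dh v)_i^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:taylor}, $\Dh(\frac12v^2)_i=v_i(\Dh v)_i+\frac12(s_i^2+s_{i-1}^2)$. Since $h(\Dh v)_i=s_i-s_{i-1}$,
\[
h(\Dh v)_i\,\frac{s_i^2+s_{i-1}^2}2=\frac{s_i^3-s_{i-1}^3}3+\frac{(s_i-s_{i-1})^3}6 .
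\]
The first term on the right sums to zero over a period. The second term is equal to $\frac h6(v_{i-1}-2v_i+v_{i+1})(\Dh v)_i^2$.
\end{proof}

\begin{lemma}\label{lem:key}
For every $\delta>0$, we have $Q_h\le\delta D_h+C_\delta E_h$.
\end{lemma}

\begin{proof}
Put $w=v+\frac12v^2$, so that $(\Dp w)_i=(1+\frac12(v_i+v_{i+1}))s_i$. By summation by parts, Lemma~\ref{lem:simpson} and the mean value theorem,
\begin{align*}
H:=(\Dp P_h,\Dp w)_h&=(\Dh v,\Dh w)_h+(\Dp F'(v),\Dp w)_h\\
&\ge c\,\hsum\Big((1+v_i)(\Dh v)_i^2+v_i^{-p-2}s_i^2\Big).
\end{align*}
On the other hand, Young's inequality gives
\[
H\le\delta D_h+\frac C\delta\,\hsum(1+v_i)^2v_i^{-n}s_i^2 .
\]
Since $2\le n<p+2$, for every $\varepsilon>0$ we have $(1+r)^2r^{-n}\le\varepsilon r^{-p-2}+C_\varepsilon$ for all $r>0$. For small $\varepsilon$, the last term is therefore at most $\frac12H+C_\delta E_h$. Thus $H\le2\delta D_h+C_\delta E_h$.

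As $\delta$ is arbitrary, it remains to show that $Q_h\le C(H+E_h)$. For the first and third terms of $Q_h$, this follows from $r^{n-2}\le1+r$ and $r^{n-p-4}\le1+r^{-p-2}$. For the second term $A=\hsum v_i^{n-4}s_i^4$, we use $n<3$, the mean value theorem and summation by parts:
\begin{align*}
cA&\le-\big(\Dp(v^{n-3}),s^3\big)_h=\big(v^{n-3},\Dm(s^3)\big)_h\\
&=\hsum v_i^{n-3}(\Dh v)_i\,(s_i^2+s_is_{i-1}+s_{i-1}^2)\le CA^{1/2}\Big(\hsum v_i^{n-2}(\Dh v)_i^2\Big)^{1/2}.
\end{align*}
So the second term of $Q_h$ is bounded by a multiple of the first.
\end{proof}

For the porous-medium term, bounds on absolute values are sufficient.

\begin{lemma}\label{lem:Pi}
We have $|(\Pi_h,P_h)_h|\le CQ_h$ and $\|\Pi_h\|_h^2\le C(1+E_h)^{1/2}Q_h$.
\end{lemma}

\begin{proof}
In \eqref{eq:Pi}, we have $|a_i|\le Cv_i^{n-3}(s_i^2+s_{i-1}^2)$. One summation by parts gives
\[
(\Pi_h,P_h)_h=-(v^{n-2}\Dh v,\Dh v)_h-(a,\Dh v)_h+(a,F'(v))_h-\big(\Dp v,\Dp(v^{n-2}F'(v))\big)_h .
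\]
The first two terms are bounded in absolute value by $CQ_h$, the second by Young's inequality. The last two are bounded by $C\hsum v_i^{n-p-4}s_i^2$. Moreover, $\|\Pi_h\|_h^2\le C(\max v)^{n-2}Q_h$, and \eqref{eq:minmax} applies.
\end{proof}

\begin{lemma}\label{lem:consist}
If $E_h\le R$, the remainder in \eqref{eq:split} satisfies
\[
\hsum|\mathcal R_h(v)_i|\le C_Rh^{1/2}(1+Q_h).
\]
\end{lemma}

\begin{proof}
We have $C_R^{-1}\le v\le C_R$ and $|v_{i\pm1}-v_i|\le(2Rh)^{1/2}$. Compare \eqref{eq:Pi} with \eqref{eq:taylor} for $\alpha=n-1$. The terms containing $\Dh v$ cancel. In the other terms, we replace $v_{i\pm1}^{n-3}$ and $\zeta_\pm^{n-3}$ by $v_i^{n-3}$, which causes an error of at most $C_Rh^{1/2}(s_i^2+s_{i-1}^2)$. What remains is
\[
\frac{n-2}6\,v_i^{n-3}\Big(s_i^2+s_{i-1}^2+(s_i+s_{i-1})^2-3(s_i^2+s_{i-1}^2)\Big)=-\frac{n-2}6\,v_i^{n-3}h^2(\Dh v)_i^2 .
\]
Summing over $i$ gives the bound $C_R(h^{1/2}+h^2Q_h)$.
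\end{proof}

\appendix
\section{Auxiliary results}

\begin{lemma}
Let $v\in X_h$ be admissible, and write $Z_\ell=Z_\ell(v)$. Then
\begin{align}
\sum_{\ell\in\Z}\Big(\|\Dp Z_\ell\|_h^2+(F''(v),Z_\ell^2)_h\Big)&\le C(1+E_h[v]+Q_h[v]),\label{eq:Z1}\\
\sum_{\ell\in\Z}\|Z_\ell\|_h^2&\le C(1+E_h[v])^2,\label{eq:Z2}\\
\sum_{\ell\in\Z}(P_h(v),Z_\ell)_h^2&\le C_1D_h[v],\label{eq:Z3}
\end{align}
where $C_1$ is a positive constant.
\end{lemma}

\begin{proof}
Write $\rho=\rho_h(v)$. Estimate \eqref{eq:Z3} follows from \eqref{eq:Z}, the Cauchy--Schwarz inequality and $\rho^2\le CM_h(v)$.

Testing \eqref{eq:Z} with the nodal basis functions gives
\[
(Z_\ell)_i=\lambda_\ell\fint_{I_i}\Dm(\rho g_\ell)\,dx,\qquad(\Dp Z_\ell)_i=\lambda_\ell\fint_{I_i}\Dh(\rho g_\ell)\,dx .
\]
By the first formula, $|(Z_\ell)_i|$ is at most $\lambda_\ell$ times the supremum of $|(\rho g_\ell)_x|$ on $(x_{i-1},x_{i+1})$. Hence
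\[
(Z_\ell)_i^2\le C\lambda_\ell^2(1+\ell^2)\big(v_i^n+v_i^{n-2}(s_i^2+s_{i-1}^2)\big).
\]
Together with \eqref{eq:minmax}, this gives \eqref{eq:Z2}. Since $F''(r)=Cr^{-p-2}$ and $r^{n-p-2}\le1+r^{-p}$, it also gives the bound on $\sum_\ell(F''(v),Z_\ell^2)_h$ in \eqref{eq:Z1}.

In the second formula, we use Jensen's inequality and the product rule
\[
\Dh(\rho g)=g\,\Dh\rho+\rho\,\Dh g+\Dp\rho\,\Dp g+\Dm\rho\,\Dm g .
\]
The functions $\partial_h^\pm\rho$ and $\Dh\rho$ belong to $X_h$, and $\|\partial_h^\pm\rho\|_h^2=-(\rho,\Dh\rho)_h$. Therefore
\[
\|\Dp Z_\ell\|_h^2\le\lambda_\ell^2\|\Dh(\rho g_\ell)\|_{L^2}^2\le C\lambda_\ell^2(1+\ell^4)\big(\|\rho\|_h^2+\|\Dh\rho\|_h^2\big).
\]
By \eqref{eq:taylor} with $\alpha=n/2$, we have $\|\Dh\rho\|_h^2\le CQ_h[v]$. By \eqref{eq:minmax} and $n<3$, we have $\|\rho\|_h^2\le L\bar v\,(\max v)^{n-1}\le C(1+E_h[v])$. Summing over $\ell$ and using (H4) completes the proof of \eqref{eq:Z1}.
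\end{proof}

Besides basic It\^o calculus, we have used the following standard results.
\begin{itemize}
\item[(T1)] \emph{Exponential martingale inequality} \cite[Chapter~IV]{RY}. If $\mathcal N$ is a continuous local martingale with $\mathcal N(0)=0$ and $b,r>0$, then
\[
\Prob\Big(\sup_t\big(\mathcal N(t)-\tfrac b2\langle\mathcal N\rangle_t\big)\ge r\Big)\le e^{-br}.
\]
\item[(T2)] \emph{Burkholder--Davis--Gundy inequality and Kolmogorov's criterion}, see \cite[Chapter~4]{DZ} and \cite[Theorem~I.2.1]{RY}. Let $\Phi_\ell$ be progressively measurable processes in a separable Hilbert space, with $\sum_\ell\|\Phi_\ell(t)\|^2\le B^2$ for all $t\le T$ and a random variable $B\in L^{2m}(\Omega)$. If $0<\theta<\frac12-\frac1{2m}$, then the $C^\theta([0,T])$-seminorm $\Theta$ of $\sum_\ell\int_0^t\Phi_\ell\,d\beta_\ell$ satisfies $\E\Theta^{2m}\le C\,\E B^{2m}$. The constant depends only on $m$, $\theta$ and $T$.
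\item[(T3)] \emph{Theorems of Prokhorov and Skorokhod} \cite[Theorems~5.1 and~6.7]{Bil}. A tight sequence of probability measures on a Polish space has a subsequence whose members are the laws of an almost surely convergent sequence of random variables on a common probability space.
\end{itemize}

\end{document}
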